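# The integral motive of the moduli stack of vector bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a smooth projective geometrically connected curve $C$ of genus $g$ over a field $k$, a point $x\in C(k)$, and integers $r\ge 2$ and $d$. Write $J$ for the Jacobian, $C^{(m)}$ for the symmetric powers, and $Bun_{r,d}$ for the stack of vector bundles of rank $r$ and degree $d$. Let $R$ be a commutative ring in which the exponential characteristic of $k$ is invertible. We denote by $M(-)$ the motive in Voevodsky's category $DM(k,R)$, and by $\{a\}$ the twist $(a)[2a]$.

Hoskins and Pepin Lehalleur [HP1] conjectured a formula for $M(Bun_{r,d})$, modelled on the formulas for the cohomology [AB] and the motivic class [BD] of this stack. They proved it with rational coefficients in [HP2], by a method which takes invariants under symmetric groups. We prove it for every $R$, hence over $\mathbb Z$ in characteristic zero.

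The same construction computes the Chow group of $1$-cycles on the moduli space $X=\mathcal{SU}_C(r,L)$ of semistable bundles with a fixed determinant $L$ of degree $d$. For rank $2$ and odd degree, this group was found by Choe and Hwang [CH] over $\mathbb Q$ and by Li, Lin and Pan [LLP] over $\mathbb Z$. For rational motives and Chow groups in the coprime case, see [dB], [FHP1] and [FHP2]. For $L=\mathcal O_C$ and $g\ge4$, Hwang showed that Hecke curves generate $CH_1(X)\otimes\mathbb Q$ (see [Iy]).

**Main Theorem.** *(1) In $DM(k,R)$ there is an isomorphism*
$$M(Bun_{r,d})\cong M(J)\otimes M(B\mathbb G_m)\otimes\bigotimes_{i=1}^{r-1}\Big(\bigoplus_{m\ge0}M(C^{(m)})\{im\}\Big).$$

*(2) Let $k=\mathbb C$ and $g\ge2$. If $\gcd(r,d)=1$, the degree with respect to $\Theta=-\frac12K_X$ gives an exact sequence*
$$0\to J(\mathbb C)\to CH_1(X)\to\mathbb Z\to0,$$
*and every class of degree $1$ is the class of a rational curve. If $\gcd(r,d)>1$, then $CH_1(X)\cong\mathbb Z$.*

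Here is the idea. For a bundle $V$ of rank $r$, let $Q(V)$ be the Quot scheme of subsheaves of $V$ of rank $r$ and degree $d$. Building on [BGL], it is proved in [HP1] that
$$M(Bun_{r,d})\cong\operatorname{hocolim}_l\,M\big(Q(\mathcal O(lx)^{\oplus r})\big).\tag{0.1}$$
Each term decomposes according to a cell decomposition. The difficulty is that the transition maps send cells to cells of a different dimension. We enlarge only one summand of $V$ at a time, and use at each step the cell decomposition in which that summand is the top quotient. Each step then becomes a diagonal map of motives, and so an isomorphism on Chow groups of low dimension. The last property makes no reference to a decomposition, so the steps can be composed.

For (2), we fix the determinant. Only two cells then contribute to $CH_1$, and one of them consists of Hecke modifications at a single point. It follows that the class of a curve $B\to X$ is determined by the Chern classes of a bundle on $C\times B$ which induces it.

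## §1 Quot schemes

We write $h(Y)$ for the covariant Chow motive, with integer coefficients, of a smooth projective variety $Y$. Thus
$$\operatorname{Hom}(h(T)\{a\},h(Y)\{b\})=CH_{\dim T+a-b}(T\times Y).$$
Call a morphism of motives an *$s$-equivalence* if it induces a bijection on $\operatorname{Hom}(h(T)\{a\},-)$ whenever $\dim T+a\le s$. An example is the inclusion of a direct summand whose complement is a sum of motives $h(Y)\{b\}$ with $b>s$.

**Lemma 1.1 (Karpenko; [EKM, Theorem 66.2]).** *Let $Y$ be smooth and projective, with a filtration $\emptyset=Y_{-1}\subset Y_0\subset\cdots\subset Y_t=Y$ by closed subschemes. Suppose that $Y_i\setminus Y_{i-1}$ is an affine space bundle of rank $e_i$ over a smooth projective variety $Z_i$. Then the closures in $Z_i\times Y$ of the graphs of the bundle projections define an isomorphism $\bigoplus_i h(Z_i)\{e_i\}\to h(Y)$.*

Let $V=A_0\oplus\cdots\oplus A_{r-1}$ be a sum of line bundles with $N:=\deg V-d\ge0$. The scheme $Q(V)$ is smooth and projective of dimension $rN$. We recall its cells from [BGL].

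Put $V_i=A_i\oplus\cdots\oplus A_{r-1}$ and $V_r=0$. For $E\in Q(V)$, put $E_i=E\cap V_i$ and define effective divisors $D_i$ by
$$E_i/E_{i+1}=A_i(-D_i).$$
For $n=(n_0,\dots,n_{r-1})$ with sum $N$, let $Q_n$ be the locus where $\deg D_i=n_i$ for all $i$. Write $m=(n_1,\dots,n_{r-1})$ and
$$|m|=\sum_{i\ge1}n_i,\qquad e(m)=\sum_{i\ge1}in_i,\qquad S_m=\prod_{i\ge1}C^{(n_i)},\qquad C_n=C^{(n_0)}\times S_m .$$

Given $E_{i+1}$ and $D_i$, the choice of $E_i$ is the choice of a homomorphism $A_i(-D_i)\to V_{i+1}/E_{i+1}$. Hence $Q_n\to C_n$ is a tower of vector bundles of total rank $e(m)$. The number $n_i+\cdots+n_{r-1}$ is the length of the image of $V_i\to V/E$, so it is lower semicontinuous. Ordering the cells by $e(m)$ therefore gives a filtration as in Lemma 1.1.

Let $\Gamma_n\subset C_n\times Q(V)$ be the closure of the graph of $Q_n\to C_n$. The classes $\gamma_n=[\Gamma_n]$ give an isomorphism
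$$\bigoplus_n h(C_n)\{e(m)\}\xrightarrow{\ \sim\ }h(Q(V)).\tag{1.1}$$

Now let $V'=A_0(x)\oplus V_1$, and let $\iota:Q(V)\to Q(V')$ be induced by $V\subset V'$. Put $n'=(n_0+1,m)$, and let $j:C_n\to C_{n'}$ add $x$ to $D_0$. We mark the objects attached to $V'$ with a prime.

**Lemma 1.2.** *We have $\iota\circ\gamma_n=\gamma'_{n'}\circ j$.*

*Proof.* The map $j$ embeds $C_n$ as a Cartier divisor in $C_{n'}$, and the integral scheme $\Gamma'_{n'}$ dominates $C_{n'}$. So $\gamma'_{n'}\circ j$ is the class of the scheme $\Gamma'_{n'}\times_{C_{n'}}C_n$. We show that this scheme is $\Gamma_n$.

Over a point $(D_0',D_1,\dots,D_{r-1})$ of $C_{n'}$, put
$$W=A_0(x-D_0')\oplus V_1,\qquad D=D_1+\cdots+D_{r-1}.$$
A sheaf $E$ of the cell over this point is contained in $W$, and the determinant of the inclusion has divisor $D$. By Cramer's rule,
$$W(-D)\subset E\subset W.$$
These inclusions define a closed subscheme $G'\subset C_{n'}\times Q(V')$ containing $\Gamma'_{n'}$. It is the relative Quot scheme of length $|m|$ quotients of $W|_D$. Its restriction to $C_n$ is the analogous subscheme of $C_n\times Q(V)$.

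A point of $G'$ lies on the graph of $Q'_{n'}\to C_{n'}$ exactly when
$$E_i/E_{i+1}=A_i(-D_i)\quad\text{for all } i\ge1,\tag{1.2}$$
since the condition for $i=0$ then follows by comparing degrees. Condition (1.2) depends only on the map $V_1\to W/E$.

Let $G^0\to S_m$ be the relative Quot scheme of length $|m|$ quotients of $V|_D$. Let $\Gamma^0\subset G^0$ be the reduced closure of the set of points whose kernel in $V$ satisfies (1.2).

The universal divisor $D$ is finite over $C_{n'}$. So $C_{n'}$ is covered by open sets $O$ over which the line bundle $\mathcal O(x-D_0')|_D$ is trivial. A trivialization gives an isomorphism $W|_D\cong V|_D$ which is the identity on $V_1|_D$. It therefore gives an isomorphism $G'|_O\cong G^0\times_{S_m}O$ preserving (1.2). Smooth base change commutes with reduced closure, and both $O$ and $O\cap C_n$ are smooth over $S_m$. Hence
$$\Gamma'_{n'}|_O=\Gamma^0\times_{S_m}O,\qquad \Gamma_n|_{O\cap C_n}=\Gamma^0\times_{S_m}(O\cap C_n).$$
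This proves the claim. ∎

Define
$$P_N=\bigoplus_{\substack{m\in\mathbb N^{r-1},\ a\ge0\\ e(m)+a\le N-2g}}h(J\times S_m)\{e(m)+a\}.$$

**Proposition 1.3.** *There are $(N-2g)$-equivalences $u_V:P_N\to h(Q(V))$, depending on the ordered decomposition of $V$, such that $\iota\circ u_V$ is the restriction of $u_{V'}$ to $P_N\subset P_{N+1}$.*

*Proof.* For $t\ge2g$, the Abel–Jacobi map $\pi:C^{(t)}\to J$ based at $x$ is a projective bundle of relative dimension $t-g$. The class $\xi$ of $x+C^{(t-1)}$ is a relative hyperplane class. The correspondences $\xi^{t-g-a}\cdot\pi^*$ give
$$\bigoplus_{a=0}^{t-g}h(J)\{a\}\xrightarrow{\ \sim\ }h(C^{(t)}).\tag{1.3}$$
The embedding $j:C^{(t)}\to C^{(t+1)}$ commutes with $\pi$ and satisfies $j^*\xi=\xi$ and $j_*1=\xi$. By the projection formula, it corresponds under (1.3) to the inclusion of the summands with $a\le t-g$.

If $e(m)\le N-2g$, then $n_0\ge N-e(m)\ge2g$. We may thus substitute (1.3) into these terms of (1.1). This exhibits $P_N$ as a direct summand of $h(Q(V))$, and all the remaining summands have twist greater than $N-2g$. Let $u_V$ be the inclusion. Its compatibility with $\iota$ follows from Lemma 1.2. ∎

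**Corollary 1.4.** *Let $\widetilde V=\bigoplus_iA_i(b_ix)$ with all $b_i\ge0$. Then $h(Q(V))\to h(Q(\widetilde V))$ is an $(N-2g)$-equivalence.*

*Proof.* By composition, it suffices to treat the case where one $b_i$ is $1$ and the others are $0$. The assertion does not depend on the order of the summands, so we may assume that $\widetilde V=V'$. Now $u_V$, $u_{V'}$ and $P_N\to P_{N+1}$ are $(N-2g)$-equivalences. By Proposition 1.3, so is $\iota$. ∎

## §2 Proof of the Main Theorem

**Proposition 2.1.** *In $DM(k,R)$ we have*
$$M(Bun_{r,d})\cong\bigoplus_{m\in\mathbb N^{r-1},\ a\ge0}M(J\times S_m)\{e(m)+a\}.$$

*Proof.* For $l\ge\max(d,0)$, put $H_l=h(Q(\mathcal O(lx)^{\oplus r}))$ and consider the composite
$$v_l:P_{l-d}\longrightarrow h\big(Q(\mathcal O(lx)\oplus\mathcal O^{\oplus(r-1)})\big)\longrightarrow H_l .$$
The first arrow is that of Proposition 1.3, with $A_0=\mathcal O(lx)$. The second is induced by the inclusion of bundles. Both commute with the transition maps from $l$ to $l+1$. By Proposition 1.3 and Corollary 1.4, $v_l$ is an $(l-d-2g)$-equivalence. Hence
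$$\varinjlim\operatorname{Hom}(F,P_{l-d})\to\varinjlim\operatorname{Hom}(F,H_l)$$
is bijective for every finite sum $F$ of motives $h(T)\{a\}$.

Surjectivity for $F=H_l$ gives $l'>l$ and $w:H_l\to P_{l'-d}$ such that $v_{l'}w$ is the transition map. By injectivity for $F=P_{l-d}$, we may increase $l'$ so that $wv_l$ is also the transition map. Repeating this, we obtain a sequence
$$P_{l_1-d}\to H_{l_1}\to P_{l_2-d}\to H_{l_2}\to\cdots$$
in which the composite of any two consecutive arrows is a transition map.

Apply Voevodsky's functor from Chow motives to $DM(k,R)$ (see [FHP1, §2.2]). A homotopy colimit is unchanged by passing to a subsequence [Ne, Lemma 1.7.1]. So the sequences $(P_{l-d})$ and $(H_l)$ have isomorphic homotopy colimits. The first is the stated direct sum, and the second is $M(Bun_{r,d})$ by (0.1). ∎

For the rest of the paper, $k=\mathbb C$ and $g\ge2$. Put
$$c=(r-1)(g-1)\ge1,\qquad V=\mathcal O(lx)^{\oplus r}.$$
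Let $Q$ be the fiber over $L$ of $\det:Q(V)\to\operatorname{Pic}^d(C)$, and let $U\subset Q$ be the open set where $E$ is semistable. On $Q_n$ the determinant factors through $C_n$. We write $C_{n,L}\subset C_n$ for the fiber over $L$.

**Lemma 2.2.** *For all large $l$:*

*(a) $Q$ is smooth of dimension $rN-g$, and every $C_{n,L}$ is smooth.*

*(b) $Q\setminus U$ has codimension greater than $c$ in $Q$.*

*(c) For every semistable $E$ of rank $r$ and degree $d$, we have $\operatorname{Ext}^1(E,V)=0$, and the non-injective maps have codimension greater than $c$ in $\operatorname{Hom}(E,V)$.*

*Proof.* (a) Assume $N>r(2g-2)$. Every $n$ then has an entry $n_i\ge2g-1$, so $C_n\to\operatorname{Pic}^d(C)$ is smooth. The critical locus of $\det$ on $Q(V)$ is closed and invariant under the diagonal torus of $\operatorname{Aut}(V)$. If nonempty, it would contain a fixed point $\bigoplus A_i(-D_i)$. But the fixed locus is the union of the $C_n$, on which $\det$ is already submersive.

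(b) Suppose that $E\in Q(V)$ has a subbundle $F$ of rank $s$ with $\sigma:=r\deg F-sd>0$. Let $W\subset V$ be the saturation of $F$, and write $\deg W=sl-t$. The bundle $W^\vee\otimes V/W$ is globally generated, of degree $rt$ and rank $s(r-s)$. So $W$ varies in a family of dimension at most $rt+s(r-s)$.

The colengths of $F\subset W$ and $E/F\subset V/W$ are
$$N_1=sl-t-\deg F,\qquad N_2=(r-s)l+t-d+\deg F .$$
For fixed $W$, the sheaf $E$ is determined by these two subsheaves and a homomorphism $E/F\to W/F$. These data depend on
$$sN_1+(r-s)N_2+(r-s)N_1=rN-sN_2$$
parameters. Since $sN_2-rt=(r-s)N_1+\sigma\ge\sigma$, such sheaves $E$ form a locus of dimension at most $rN-\sigma+r^2$. Thus the points of $Q$ having a subbundle with $\sigma>c+g+r^2$ form a locus of codimension greater than $c$.

The remaining bundles lie in a bounded family independent of $l$. For large $l$ they satisfy $\operatorname{Ext}^1(E,V)=0$, so $Q(V)\to Bun_{r,d}$ is smooth at the corresponding points. The Harder–Narasimhan stratum of $Bun_{r,d}$ with graded pieces of ranks $r_a$ and degrees $d_a$ has codimension
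$$\sum_{a<b}\big(r_ar_b(g-1)+r_bd_a-r_ad_b\big)$$
by [AB]. This exceeds $c$ when there are at least two pieces. The codimension is the same with fixed determinant, because tensoring by $J$ preserves the strata and acts transitively on determinants. This proves (b).

(c) Fix distinct points $y_0,\dots,y_c$. By boundedness, for large $l$ we have $H^1(E^\vee\otimes V(-\sum y_i))=0$ for all semistable $E$. Then $\operatorname{Ext}^1(E,V)=0$, and evaluation of homomorphisms at these points is surjective. A non-injective map is singular at each $y_i$, which gives $c+1$ independent conditions. ∎

Fix such an $l$, with $N\ge c+2g$. Applying Lemma 1.1 to the cells $Q\cap Q_n$ gives
$$CH_i(Q)\cong\bigoplus_nCH_{i-e(m)}(C_{n,L}).\tag{2.1}$$
When $e(m)\le i\le c$, the map $C_{n,L}\to S_m$ is a projective bundle of relative dimension $n_0-g\ge i-e(m)$.

**Lemma 2.3.** *Let $Y$ be smooth and projective, and let $Y^0\subset Y$ be open with complement of codimension greater than $i$. Let $f:Y^0\to Z$ be a morphism to a projective variety. Then $CH_i(Y)$ is generated by complete subvarieties $B\subset Y^0$, and $[B]\mapsto(f|_B)_*[B]$ defines a homomorphism $f_*:CH_i(Y)\to CH_i(Z)$.*

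*Proof.* The first assertion follows from Chow's moving lemma. Let $\Gamma\subset Y\times Z$ be the closure of the graph of $f$. Since $Y$ is smooth, there is a pull-back $CH_i(Y)\to CH_i(\Gamma)$ [Fu, §8.1]. Compose it with the push-forward to $Z$. As $\Gamma\to Y$ is an isomorphism over $Y^0$, the composite has the required value on each $B$. ∎

The next proposition carries over to integral Chow groups a comparison made for cohomology in [BGL].

**Proposition 2.4.** *Assume $\gcd(r,d)=1$. Let $P\to X$ be the projective bundle of lines in the spaces $\operatorname{Hom}(E,V)$. For $i\le c$, the birational map between $P$ and $Q$ induces an isomorphism $CH_i(P)\cong CH_i(Q)$. Consequently*
$$\bigoplus_{a\ge0}CH_{i-a}(X)\cong\bigoplus_{m\in\mathbb N^{r-1},\ a\ge0}CH_{i-e(m)-a}(S_m).$$

*Proof.* The bundle $P$ exists by Lemma 2.2(c) and the existence of a universal bundle on $C\times X$. Its open subset of injective maps is isomorphic to $U$, since both parametrize stable subsheaves of $V$ of rank $r$ with determinant $L$. By Lemma 2.2, the complement of $U$ has codimension greater than $c$ in both $P$ and $Q$.

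Lemma 2.3 gives homomorphisms in both directions. They are mutually inverse on complete subvarieties of $U$, which generate both groups. The displayed isomorphism follows from (2.1) and the projective bundle formula. ∎

We return to arbitrary $(r,d)$. Let $B$ be a smooth projective curve, and let $\mathcal F$ be a bundle on $C\times B$ whose restrictions to the curves $C\times\{b\}$ have rank $r$ and determinant $L$. Define
$$\kappa(\mathcal F)=\big(\deg\mathcal F|_{\{x\}\times B},\ \ p_{C*}c_2(\mathcal F)\big)\in\mathbb Z\oplus\operatorname{Pic}(C),$$
where $c_2$ is taken in the Chow ring. Put $\omega=(r,(r-1)[L])$. For a line bundle $A$ on $B$,
$$\kappa(\mathcal F\otimes p_B^*A)=\kappa(\mathcal F)+(\deg A)\,\omega.\tag{2.2}$$
Suppose that $B=\mathbb P^1$ and that $\mathcal F$ has $K$-class $F_1\boxtimes\mathcal O(a)+F_2\boxtimes\mathcal O$, where $F_1,F_2\in K(C)$ and $F_1$ has rank $s$. The Whitney formula gives
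$$\kappa(\mathcal F)=a\cdot\big(s,\ s[L]-c_1(F_1)\big).\tag{2.3}$$

The Chern classes of the universal subsheaf on $C\times Q$ define, by the same formula, a homomorphism $\kappa:CH_1(Q)\to\mathbb Z\oplus\operatorname{Pic}(C)$.

**Lemma 2.5.** *The homomorphism $\kappa:CH_1(Q)\to\mathbb Z\oplus\operatorname{Pic}(C)$ is bijective.*

*Proof.* For $i=1$, only $n=(N,0,\dots,0)$ and $n=(N-1,1,0,\dots,0)$ contribute to (2.1).

In the first case $C_{n,L}$ is a complete linear system, and the summand is $\mathbb Z$, generated by a pencil. The family over this pencil is $(A_0(-D_0)\boxtimes\mathcal O(-1))\oplus(V_1\boxtimes\mathcal O)$. The first coordinate of $\kappa$ on it is $-1$.

In the second case the summand is $CH_0(C_{n,L})\cong CH_0(C)=\operatorname{Pic}(C)$. Take a point $(D_0,p)$ and put $W=A_0(-D_0)\oplus V_1$. The graph closure is a $\mathbb P^1$-bundle, whose fiber over this point parametrizes the one-dimensional quotients of $(A_0(-D_0)\oplus A_1)|_p$. The corresponding family is given by
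$$0\to\mathcal F\to W\boxtimes\mathcal O\to\mathcal O_p\boxtimes\mathcal O(1)\to0.$$
Formula (2.3), with $F_1=-[\mathcal O_p]$, gives $\kappa(\mathcal F)=(0,[p])$. So $\kappa$ maps the second summand isomorphically onto $0\oplus\operatorname{Pic}(C)$. ∎

Let $f:U\to X$ be the classifying map. Using Lemmas 2.3 and 2.5, define
$$\Phi=f_*\circ\kappa^{-1}:\mathbb Z\oplus\operatorname{Pic}(C)\to CH_1(X).$$

**Lemma 2.6.** *The map $\Phi$ is surjective, and $\Phi(\omega)=0$. If $\mathcal F$ is a family of semistable bundles inducing $\varphi:B\to X$, then $\varphi_*[B]=\Phi(\kappa(\mathcal F))$.*

*Proof.* By Lemma 2.2(c), the spaces $\operatorname{Hom}(\mathcal F_b,V)$ form a vector bundle $\mathcal H$ on $B$. In each fiber, the non-injective maps form a cone of codimension at least $2$. If $\mathcal H\otimes A$ is globally generated, a general section avoids these cones. Such a section lifts $\varphi$ to a map $B\to U$ with family $\mathcal F\otimes p_B^*A^{-1}$. By (2.2),
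$$\varphi_*[B]=\Phi\big(\kappa(\mathcal F)-(\deg A)\,\omega\big).$$
A constant family on $\mathbb P^1$ with $A=\mathcal O(1)$ gives $\Phi(\omega)=0$. The stated formula for $\varphi_*[B]$ follows.

For surjectivity, it suffices to show that the normalization $B$ of any integral curve in $X$ carries a family inducing $B\to X$. Write $X$ as the usual GIT quotient, by a general linear group, of a scheme carrying a family of semistable bundles. The geometric fiber over the generic point of $B$ contains a unique closed orbit, which is therefore defined over $K=\mathbb C(B)$.

Every homogeneous space of a connected linear group over $K$ has a rational point, by the theorems of Tsen, Steinberg and Springer [Se, III.2.4]. We thus obtain a semistable bundle on $C_K$. By Langton's theorem [La], it extends without base change to a family of semistable bundles on $C\times B$. This family induces the given map, since it does so generically. ∎

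**Theorem 2.7.** *Both assertions of the Main Theorem hold.*

*Proof.* Assertion (1) is Proposition 2.1, because $M(B\mathbb G_m)=\bigoplus_{a\ge0}R\{a\}$.

For (2), put $q=\gcd(r,d)$, $r_0=r/q$ and $d_0=d/q$. Define
$$\delta:\mathbb Z\oplus\operatorname{Pic}(C)\to\mathbb Z,\qquad\delta(t,\Lambda)=r_0\deg\Lambda-(r-1)d_0\,t.$$
The integers $r_0$ and $(r-1)d_0$ are coprime. So $\delta$ is surjective, and its kernel consists of the pairs for which $(t,\deg\Lambda)$ is a multiple of $(r_0,(r-1)d_0)$.

*Suppose that $q>1$.* Given $\Lambda\in\operatorname{Pic}^{d_0}(C)$, choose semistable bundles $F_1,F_2$ of ranks $r_0,\ r-r_0$ and determinants $\Lambda,\ L\otimes\Lambda^{-1}$. They have the same slope. The family $(F_1\boxtimes\mathcal O(1))\oplus(F_2\boxtimes\mathcal O)$ is therefore semistable, and it induces a constant map $\mathbb P^1\to X$. By (2.3) and Lemma 2.6,
$$\Phi\big(r_0,\ r_0[L]-[\Lambda]\big)=0 .$$
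Since $r_0d-d_0=(r-1)d_0$ and $\Lambda$ is arbitrary, these elements generate $\ker\delta$. Thus $CH_1(X)$ is a quotient of $\mathbb Z$. It is infinite because $X$ is projective of positive dimension. Hence $CH_1(X)\cong\mathbb Z$.

*Suppose that $q=1$.* Proposition 2.4 with $i=0$ gives $CH_0(X)=\mathbb Z$. So the kernel of $CH_1(P)\to CH_1(X)$ is generated by a line in a fiber. A general such line lies in $U$ and has family $E\boxtimes\mathcal O(-1)$, for which $\kappa=-\omega$. Proposition 2.4 with $i=1$ now gives $\ker\Phi=\mathbb Z\omega$. As $\ker\delta=J(\mathbb C)\oplus\mathbb Z\omega$, we get an exact sequence
$$0\to J(\mathbb C)\to CH_1(X)\xrightarrow{\ \delta\ }\mathbb Z\to0 .$$

It remains to represent the classes with $\delta=1$ and to identify $\delta$ with the degree. We use the extension families of [Ra]. Choose $0<s<r$ and $d_1$ with $sd-rd_1=1$. Given $\Lambda\in\operatorname{Pic}^{d_1}(C)$, take stable bundles $F_1,F_2$ of ranks $s,\ r-s$ and determinants $\Lambda,\ L\otimes\Lambda^{-1}$.

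Every nonsplit extension of $F_2$ by $F_1$ is stable. Indeed, the additive function $r\deg-d\operatorname{rk}$ is at most $-1$ on nonzero subsheaves of $F_1$. It is at most $0$ on proper subsheaves of $F_2$, and equals $1$ on $F_2$. A subsheaf of the extension on which it is positive would therefore give a splitting.

By Riemann–Roch, $\dim\operatorname{Ext}^1(F_2,F_1)\ge s(r-s)(g-1)+1\ge2$. A pencil of extensions gives a family of stable bundles
$$0\to F_1\boxtimes\mathcal O(1)\to\mathcal F\to F_2\boxtimes\mathcal O\to0$$
with $\kappa(\mathcal F)=(s,\ s[L]-[\Lambda])$ and $\delta(\kappa(\mathcal F))=1$. As $\Lambda$ varies, these rational curves represent every class with $\delta=1$. In particular, they generate $CH_1(X)$.

Finally, the degree formula [Su, (2.1)] for a rational curve with family $\mathcal F$ reads
$$-K_X\cdot\mathbb P^1=2r\,c_2(\mathcal F)-(r-1)c_1(\mathcal F)^2=2\,\delta(\kappa(\mathcal F)).$$
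So $\delta$ agrees with the degree with respect to $\Theta$ on a set of generators, and hence on all of $CH_1(X)$. ∎
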